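\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Stability of relativistic star clusters]{Stability of relativistic star clusters up to and beyond the first maximum of the binding energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isotropic star clusters are static solutions of the spherically symmetric Einstein--Vlasov system whose distribution function depends only on the particle energy. A conjecture going back to Zel'dovich says that a sequence of such clusters loses stability exactly at the first maximum of the fractional binding energy. We prove that relativistic polytropes are linearly stable up to this maximum, and that they remain so on an interval beyond it. Thus the weak binding energy hypothesis holds for polytropes and the strong one is false. The same conclusions hold for general profiles along sequences with a fixed number of particles. The main step is to show that the neutral direction which appears at the maximum is never tangent to the rearrangement class of the cluster.
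\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The spherically symmetric Einstein--Vlasov system}
Consider an asymptotically flat spacetime with a regular center and metric
\[
-e^{2\mu(t,r)}dt^2+e^{2\lambda(t,r)}dr^2+r^2d\Omega^2 .
\]
For $x,v\in\R^3$ write
\[
r=|x|,\qquad \vv=\sqrt{1+|v|^2},\qquad w=\frac{x\cdot v}{r},\qquad L=|x\times v|^2 .
\]
A collisionless gas of particles of unit rest mass is described by a density $f(t,x,v)\geq0$, invariant under simultaneous rotations of $x$ and $v$, which solves
\begin{equation}\label{ev}
\begin{cases}
\partial_tf+e^{\mu-\lambda}\dfrac{v}{\vv}\cdot\nabla_xf-\left(w\,\partial_t\lambda+e^{\mu-\lambda}\mu'\vv\right)\dfrac xr\cdot\nabla_vf=0,\\[2mm]
e^{-2\lambda}=1-\dfrac{2m}{r},\qquad \mu'=e^{2\lambda}\left(\dfrac m{r^2}+4\pi rp\right),\qquad \mu(t,\infty)=0 .
\end{cases}
\end{equation}
Here $\mu'=\partial_r\mu$, and
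\[
\rho=\int\vv f\,dv,\qquad p=\int\frac{w^2}{\vv}f\,dv,\qquad m=\int_{|x|<r}\rho\,dx .
\]
Smooth solutions have the following invariants (see \cite{Rev}).
\begin{itemize}
\item[(C1)] The ADM mass $M=\iint\vv f\,dxdv$.
\item[(C2)] The number of particles $N=\iint e^\lambda f\,dxdv$.
\item[(C3)] The joint distribution of $f$ and $L$ with respect to $e^\lambda dxdv$, that is, all Casimir functionals $\iint e^\lambda C(f,L)\,dxdv$ with $C(0,L)=0$.
\end{itemize}
We call the set of states on which the invariants (C3) take given values a \emph{rearrangement class}. The \emph{fractional binding energy} is
\[
\mathcal B=1-\frac MN .
\]

\subsection{Isotropic clusters and the binding energy hypotheses}
Throughout the paper, $\Psi$ is a fixed profile which vanishes on $(-\infty,0]$ and satisfies
\begin{equation}\label{prof}
\Psi(\eta)=\eta^k\Psi_0(\eta),\qquad \Psi'(\eta)>0\qquad(\eta>0),
\end{equation}
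where $0<k<7/2$, $\Psi_0\in C^\infty([0,\infty))$ and $\Psi_0(0)>0$. Examples are the polytropic profile $\eta^k$, the King profile $e^\eta-1$ and the Wilson profile $e^\eta-1-\eta$. We consider steady states
\begin{equation}\label{ans}
f=\Psi\big(\alpha(1-E/E_0)\big)=\Psi\big(\alpha(1-e^{-y}\vv)\big),\qquad E=e^\mu\vv,\quad y=\log E_0-\mu,
\end{equation}
where $\alpha>0$ and $E_0$ is the cut-off energy. Inserting \eqref{ans} in the definitions of $\rho$ and $p$ gives $\rho=G(\alpha,y)$ and $p=P(\alpha,y)$, and \eqref{ev} becomes
\begin{equation}\label{tov}
y'=-\frac{m+4\pi r^3P(\alpha,y)}{r(r-2m)},\qquad m'=4\pi r^2G(\alpha,y),\qquad y(0)=\kappa,\quad m(0)=0 .
\end{equation}
The redshift between the center and the surface is $e^\kappa-1$.

Let $\mathcal U$ be the set of $(\alpha,\kappa)\in(0,\infty)^2$ for which $y$ reaches zero at a finite radius $R$. Each point of $\mathcal U$ gives a compactly supported steady state $f_{\alpha,\kappa}$, with $E_0=(1-2M/R)^{1/2}$. If $k<3/2$, then $\mathcal U=(0,\infty)^2$; see \cite{RR} or \cite[Proposition 3.1]{Rev}.

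To describe linear stability, fix such a steady state and put
\[
W=-\frac{df}{dE}=\frac{\alpha}{E_0}\Psi'\big(\alpha(1-E/E_0)\big).
\]
Let $\mathcal H$ be the Hilbert space of real, spherically symmetric functions $u(x,v)$ which vanish where $f=0$ and satisfy
\[
\|u\|^2=\iint_{f>0}\frac{e^\lambda u^2}{W}\,dxdv<\infty .
\]
Define $p_u$ and $m_u$ like $p$ and $m$, with $u$ in place of $f$. The variations of the metric are
\begin{equation}\label{linmet}
\lambda_u=\frac{e^{2\lambda}m_u}{r},\qquad \mu_u'=\Big(2\mu'+\frac1r\Big)\lambda_u+4\pi re^{2\lambda}p_u,\qquad\mu_u(\infty)=0,
\end{equation}
and the linearization of \eqref{ev} is
\begin{equation}\label{lin}
\partial_t\Big(u+We^\mu\frac{w^2}{\vv}\lambda_u\Big)+e^{\mu-\lambda}\Big(\frac v{\vv}\cdot\nabla_x-\mu'\vv\frac xr\cdot\nabla_v\Big)(u+WE\mu_u)=0 .
\end{equation}
This equation conserves the second variation of the energy-Casimir functional,
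\begin{equation}\label{A}
A(u)=\|u\|^2-\int_0^\infty e^{\mu-\lambda}(2r\mu'+1)\lambda_u^2\,dr,
\end{equation}
and the linearized Casimirs
\begin{equation}\label{ell}
\ell_\chi(u)=\iint e^\lambda\chi(E,L)\Big(u+We^\mu\frac{w^2}{\vv}\lambda_u\Big)dxdv,\qquad\chi\in C(\R^2);
\end{equation}
see \cite{IT,HR1,HLR}. The tangent space of the rearrangement class of $f$ is
\[
\mathcal T=\{u\in\mathcal H\mid \ell_\chi(u)=0\ \text{ for all }\chi\in C(\R^2)\}.
\]
It contains the linearly dynamically accessible perturbations in $\mathcal H$.

\begin{definition}\label{def}
The steady state is \emph{linearly stable} if there is $C>0$ such that $\|u\|^2\leq CA(u)$ for all $u\in\mathcal T$.
\end{definition}

This is the usual energy criterion, and it bounds all solutions of \eqref{lin}, accessible or not. Indeed, let $A(\cdot,\cdot)$ be the bounded symmetric bilinear form associated with $A$. The conservation laws show that $d=u(t)-u(0)$ belongs to $\mathcal T$ and satisfies $A(d)=-2A(d,u(0))$. Hence $\sup_t\|u(t)\|\leq C'\|u(0)\|$.

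Since the work of Zel'dovich, Podurets and Novikov \cite{ZP,ZN}, the stability of a sequence of clusters starting in the Newtonian regime has been read off from its binding energy curve. Following \cite{GSR} and \cite[Section 8]{Rev}, one distinguishes two statements.
\begin{itemize}
\item[(W)] \emph{Weak binding energy hypothesis.} The clusters are stable at least up to the first local maximum of $\mathcal B$.
\item[(S)] \emph{Strong binding energy hypothesis.} The clusters are stable up to this maximum and become unstable when it is passed.
\end{itemize}

Ipser \cite{I80} derived (W) by maximizing the entropy $-\iint e^\lambda\int_0^f\Psi^{-1}$ at fixed $M$ and $N$. His argument assumes a turning point principle for the eigenvalues and is not rigorous; see \cite[Section 1.2]{GSR}. He was also led to the view that in general relativity this thermodynamic stability coincides with dynamical stability; see the discussion in \cite{Ch}.

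Ipser and Thorne \cite{IT} doubted (S). However, computations for polytropes and other standard models have repeatedly placed the onset of instability at the maximum \cite{I69,ST,AR,Num}. G\"unther, Straub and Rein \cite{GSR} found numerical evidence against (S) for certain piecewise linear profiles, while their computations for the polytrope $k=1$ agree with (S).

The rigorous results are as follows, each under its own assumptions on the profile. Had\v zi\'c and Rein \cite{HR1,HR2} proved linear stability for small redshift. Had\v zi\'c, Lin and Rein \cite{HLR} proved linear instability for large redshift. They also showed that a cluster is stable if the corresponding fluid star is. By the turning point principle of Had\v zi\'c and Lin \cite{HL}, this covers the range up to the first maximum of the mass. G\"unther, Rein and Straub \cite{GRS} reduced linear stability to a bound for an integral operator, and they verified this bound for small shells around a black hole. None of these results decides (W) or (S).

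\subsection{Main results}
Our first theorem decides both hypotheses for polytropes.

\begin{theorem}\label{thm1}
Let $\Psi(\eta)=\eta_+^k$ with $0<k<7/2$, and write $f_\kappa=f_{1,\kappa}$. Let $(0,\kappa_*)$ be the largest interval of this form on which $f_\kappa$ has compact support, and set
\[
\kappa_b=\sup\{\kappa<\kappa_*\mid \mathcal B\text{ is nondecreasing on }(0,\kappa]\}.
\]
Then $\kappa_b>0$, and the following statements hold.
\begin{itemize}
\item[(i)] $f_\kappa$ is linearly stable for $0<\kappa<\kappa_b$.
\item[(ii)] If $\kappa_b<\kappa_*$, there is $\varepsilon>0$ such that $f_\kappa$ is linearly stable for $0<\kappa<\kappa_b+\varepsilon$.
\item[(iii)] If $k<3/2$, then $\kappa\mapsto M(f_\kappa)$ has a first critical point $\kappa_M$, and
\[
\kappa_M<\kappa_b<\kappa_*=\infty .
\]
\end{itemize}
\end{theorem}

The first local maximum of $\mathcal B$ cannot lie to the right of $\kappa_b$. So (W) holds for these polytropes, and (S) fails for every $k\in(0,3/2)$. By (iii), the stable range is strictly larger than the one obtained from the comparison with fluid stars.

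For a general profile we use the sequences which belong to Ipser's variational principle. A \emph{sequence with fixed particle number} is a $C^1$ curve
\[
(0,s_*)\ni s\mapsto(\alpha(s),\kappa(s))\in\mathcal U
\]
with nonvanishing velocity, along which $N$ is constant and $\nabla_{\alpha,\kappa}N\neq0$, and such that $\kappa\to0$ and $\alpha\kappa\to0$ as $s\to0$. Such a sequence exists for every value of $N$; see Lemma \ref{newt}. For a polytrope, these sequences are rescalings of the family $f_\kappa$.

The thermodynamic stability of $f_{\alpha,\kappa}$ is measured by
\begin{equation}\label{nu}
\nu=\inf\{A(u)\mid u\in\mathcal K,\ \|u\|=1\},\qquad \mathcal K=\ker\ell_1\cap\ker\ell_E ,
\end{equation}
because $\ell_1$ and $\ell_E$ are the first variations of $N$ and $M$.

\begin{theorem}\label{thm2}
Let $\Psi$ satisfy \eqref{prof}, and let $(f_s)_{0<s<s_*}$ be a sequence with fixed particle number. Set
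\[
s_b=\sup\{s<s_*\mid \mathcal B\text{ is nondecreasing on }(0,s]\}.
\]
Then $s_b>0$, and the following statements hold.
\begin{itemize}
\item[(i)] For $0<s<s_b$, we have $\nu(s)\geq0$ and $f_s$ is linearly stable.
\item[(ii)] If $s_b<s_*$, there is $\varepsilon>0$ such that, for $0<s<s_b+\varepsilon$, the cluster $f_s$ is linearly stable and $\nu(s)$ has the same sign as $d\mathcal B/ds$.
\end{itemize}
\end{theorem}

\begin{remark}
In case (ii), the interval $(s_b,s_b+\varepsilon)$ contains points where $d\mathcal B/ds<0$. The corresponding clusters are linearly stable although $\nu<0$. Thermodynamic and dynamical stability therefore differ on every such sequence.
\end{remark}

The idea of the proof comes from the work of Wang and Zuo \cite{WZ} on the Euler equations on a torus, which has a precursor in \cite{WS}. There, energy and enstrophy determine the extremal flows only up to a finite-dimensional family. The distribution function of the vorticity separates the members of this family up to symmetries, and compactness then gives stability.

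We use an infinitesimal form of this scheme. At the maximum of $\mathcal B$, the form $A$ is nonnegative on $\mathcal K$, and its null direction is tangent to the family $f_{\alpha,\kappa}$. We show that the invariants (C3) separate the members of this family to first order, so that the null direction does not belong to $\mathcal T$. As in \cite{WZ}, one separating invariant is the maximum of the transported quantity. The other is a multiple of $\rho+p$ at the center. We extract it from the expansions of two distribution functions, one of them weighted by $L$, near the top level of $f$.

The turning point method goes back to Poincar\'e; see \cite{Ka,Ma} for general versions. Its use with the constraints $M$ and $N$ is due to Ipser. We prove the version we need, with no nondegeneracy assumption on the turning point.

Our results concern linear stability under spherically symmetric perturbations, and we give no lower bound for $\varepsilon$. The computations cited above suggest that it is small for polytropes. If $\Psi$ is not a power, the curve $\alpha=1$ used in \cite{GSR,Rev} is in general not a rescaled sequence with fixed particle number. We do not decide (W) along that curve; Remark \ref{jac} states what our method gives there.

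Section 2 collects basic facts and treats the limits of small and large redshift. Section 3 characterizes the tangent plane of the family and shows that it meets $\mathcal T$ only at zero. Section 4 contains the compactness argument and the turning point principle. The theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Notation and basic facts}\label{basic}

\begin{itemize}
\item We write $n=k+3/2\in(3/2,5)$ and $\mathsf n=\int f\,dv$. For $y>0$, the substitution $\vv=1+(e^y-1)\sigma$ gives
\[
1-e^{-y}\vv=(1-e^{-y})(1-\sigma),\qquad dv=4\pi\vv(1+\vv)^{1/2}(e^y-1)^{3/2}\sigma^{1/2}d\sigma .
\]
Hence
\begin{equation}\label{eos}
\begin{gathered}
G=\alpha^ky_+^n\,G_0(\alpha y,y),\qquad P=\alpha^ky_+^{n+1}P_0(\alpha y,y),\\
\rho-\mathsf n=\alpha^ky_+^{n+1}I_0(\alpha y,y),
\end{gathered}
\end{equation}
where $G_0,P_0,I_0$ are smooth and positive on $[0,\infty)^2$, and
\[
\frac{I_0(0,0)}{G_0(0,0)}=\frac{3}{2(n+1)} .
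\]

\item The same substitution shows that $\int\Psi'(\alpha(1-e^{-y}\vv))\,dv$ is finite and continuous in $(\alpha,y)$. By Scheff\'e's lemma, the integrand is continuous in $(\alpha,y)$ with values in $L^1(\R^3)$. So velocity moments of \eqref{ans} may be differentiated under the integral sign.

\item Near $r=0$, the functions $y$ and $m/r^3$ are smooth functions of $(r^2,\alpha,\kappa)$. This follows from the contraction principle applied to \eqref{tov} in the variable $r^2$, using
\[
\frac{m(r)}{r^3}=4\pi\int_0^1\sigma^2G(\alpha,y(\sigma r))\,d\sigma .
\]
We have $y'<0$ for $r>0$, and $G,P\in C^1$. Hence $\mathcal U$ is open, and $y,m,R,M,N,E_0$ depend on the parameters in a $C^1$ way.

\item The symbol $\delta$ denotes the derivative in a direction $(\delta\alpha,\delta\kappa)$ at fixed $(x,v)$. Thus
\begin{equation}\label{tang}
\delta f=W\Big(\frac{\delta\alpha}{\alpha}E_0+Ez\Big),\qquad z(r)=\delta y(r)-\frac{\delta\alpha}{\alpha}.
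\end{equation}
This function belongs to $\mathcal H$, and $\delta m=m_{\delta f}$, $\delta\lambda=\lambda_{\delta f}$, $\delta y'=-\mu_{\delta f}'$.

\item We have $\partial_wf=-We^\mu w/\vv$, and $L$ does not depend on $w$. Integration by parts in $w$ gives
\begin{equation}\label{mom}
e^\mu\int W\frac{w^2}{\vv}\,dv=\mathsf n,\qquad \int WE\frac{w^2}{\vv}\,dv=\rho+p .
\end{equation}
For smooth $C$ with $C(0,L)=0$, it also gives
\begin{equation}\label{dcas}
\delta\iint e^\lambda C(f,L)\,dxdv=\ell_\chi(\delta f),\qquad \chi=\partial_fC(f,L).
\end{equation}

\item The field equations imply
\begin{equation}\label{sum}
\mu'+\lambda'=4\pi re^{2\lambda}(\rho+p).
\end{equation}
\end{itemize}

\subsection{The second variation}\label{second}
Put
\[
V=\frac{e^{\mu+3\lambda}(2r\mu'+1)}{r^2},\qquad D=4\pi r^2e^{-\lambda}\int\vv^2W\,dv=4\pi r^2e^{-\mu-\lambda}\partial_yG .
\]
Then $A(u)=\|u\|^2-\int_0^\infty Vm_u^2\,dr$. By Fubini's theorem,
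\begin{align}
A(u,u_1)&=\iint_{f>0} u_1\Big(\frac{e^\lambda u}{W}-\vv\int_r^\infty Vm_u\Big)dxdv,\label{Arep}\\
\ell_\chi(u_1)&=\iint u_1\big(e^\lambda\chi+\vv Y_\chi(r)\big)dxdv,\label{lrep}
\end{align}
where
\[
Y_\chi'=-4\pi re^{\mu+3\lambda}\int\chi W\frac{w^2}{\vv}\,dv,\qquad Y_\chi(\infty)=0 .
\]
From \eqref{mom} and \eqref{sum} we get $Y_1'=-4\pi re^{3\lambda}\mathsf n$ and $Y_E=1-e^{\mu+\lambda}$. Consequently
\begin{equation}\label{MN}
\ell_E(u)=\iint\vv u\,dxdv,\qquad \ell_E(\delta f)=\delta M,\qquad \ell_1(\delta f)=\delta N .
\end{equation}
The dependence on $\vv$ in \eqref{lrep} shows that $\ell_1$ and $\ell_E$ are linearly independent.

To compare different steady states, let $\omega=(e^{-\lambda}W)^{1/2}$. The map $u\mapsto u/\omega$ embeds $\mathcal H$ isometrically in the space $\mathcal L$ of spherically symmetric functions in $L^2(\R^6)$. Define
\[
T:\mathcal L\to L^2(0,\infty),\qquad (Tg)(r)=V(r)^{1/2}\iint_{|x|<r}\vv\,\omega g\,dxdv .
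\]
From now on we identify $\mathcal H$ with its image, so that
\[
A(u)=\|u\|^2-\|Tu\|^2 .
\]
We extend $A$ to $\mathcal L$ by this formula, and we extend $\ell_\chi$ by zero on $\mathcal H^\perp$. Since $T$ vanishes on $\mathcal H^\perp$, neither $\nu$ nor Definition \ref{def} changes if $\mathcal H$ is replaced by $\mathcal L$.

\begin{lemma}\label{cont}
The operator $T$ is compact. Both $T$ and, for fixed $\chi$, the functional $\ell_\chi$ are norm continuous on $\mathcal U$. The function $\nu$ is continuous, and the infimum in \eqref{nu} is attained.
\end{lemma}

\begin{proof}
Locally uniformly on $\mathcal U$, the support of $\omega$ is bounded, $\int\omega^2dv\leq C$ and $V\leq Cr^{-2}$. For fixed $r$, the kernel of $T$ therefore has squared $L^2$ norm at most $Cr^{-2}\min\{r^3,1\}$, which is integrable in $r$.

By Section \ref{basic}, $\omega$ is continuous in the parameters with values in $\mathcal L$. Dominated convergence shows that $T$ is continuous in the Hilbert--Schmidt norm. The functional $\ell_\chi$ is represented by $\omega(e^\lambda\chi+\vv Y_\chi)$, which is continuous for the same reason.

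The orthogonal projection $\Pi$ onto $\mathcal K$ is then continuous, and $1-\nu$ is the largest eigenvalue of the compact operator $\Pi T^*T\Pi$.
\end{proof}

The nonzero eigenvalues of $T^*T$ are those of $TT^*$, whose integral kernel is
\begin{equation}\label{ker}
V(r)^{1/2}V(r_1)^{1/2}\int_0^{\min\{r,r_1\}}D .
\end{equation}
For $\psi\in L^2(0,\infty)$ and $Z(r)=\int_r^\infty V^{1/2}\psi$, we have $T^*\psi=\vv\omega Z$. Hence
\begin{equation}\label{Sig}
\|\psi\|^2-\|T^*\psi\|^2=\Sigma(Z):=\int_0^\infty\Big(\frac{Z'^2}{V}-DZ^2\Big)dr .
\end{equation}
A reduced form of this kind is used for fluid stars in \cite{HLR,HL}.

\subsection{Small redshift}
In this subsection we use the parameters $\kappa$ and $t=\alpha\kappa$.

\begin{lemma}\label{newt}
There is $\varepsilon_0>0$ such that all $(\alpha,\kappa)$ with $0<t,\kappa<\varepsilon_0$ belong to $\mathcal U$, and for these parameters the following statements hold.
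\begin{itemize}
\item[(i)] There are positive functions $N_0,B_0,B_1\in C^1([0,\varepsilon_0]^2)$ such that
\[
N=t^{-k/2}\kappa^{3/4}N_0(t,\kappa),\qquad \mathcal B=\kappa B_0(t,\kappa),\qquad 1-E_0=\kappa B_1(t,\kappa).
\]
\item[(ii)] There is no two-dimensional subspace on which $A\leq0$.
\end{itemize}
In particular, a sequence with fixed particle number exists for every value of $N$.
\end{lemma}

\begin{proof}
Let $g_0=G_0(0,0)$ and define $r_0$ by $4\pi r_0^2\alpha^k\kappa^ng_0=\kappa$. Put
\[
r=r_0\sigma,\qquad y=\kappa\theta(\sigma),\qquad m=r_0\kappa\,\tilde m(\sigma).
\]
By \eqref{eos}, the system \eqref{tov} becomes
\[
\theta'=-\frac{\tilde m+\kappa\sigma^3\theta_+^{n+1}P_0(t\theta,\kappa\theta)/g_0}{\sigma(\sigma-2\kappa\tilde m)},\qquad
\tilde m'=\sigma^2\theta_+^n\frac{G_0(t\theta,\kappa\theta)}{g_0},\qquad\theta(0)=1 .
\]
At $t=\kappa=0$ this is the Lane--Emden equation $\theta''+2\theta'/\sigma+\theta_+^n=0$. Since $n<5$, its solution has a simple zero $\sigma_1$. The solution and its zero are $C^1$ in $(t,\kappa)$ near $(0,0)$. This proves the statement about $\mathcal U$.

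(i) The formula for $E_0$ follows from $E_0^2=1-2M/R$, with $B_1(0,0)=\tilde m(\sigma_1)/\sigma_1$. The formula for $N$ holds because $r_0\kappa$ is a constant multiple of $t^{-k/2}\kappa^{3/4}$. Next,
\[
N-M=4\pi\int_0^R\big((e^\lambda-1)\mathsf n-(\rho-\mathsf n)\big)r^2dr .
\]
Hence $(N-M)/(r_0\kappa^2)$ is $C^1$ in $(t,\kappa)$. At $(0,0)$ we have $\tilde m=-\sigma^2\theta'$, and its value is
\[
\int_0^{\sigma_1}\Big(\sigma\tilde m\theta^n-\frac{3\sigma^2\theta^{n+1}}{2(n+1)}\Big)d\sigma=\frac{3}{2(n+1)}\int_0^{\sigma_1}\sigma^2\theta^{n+1}d\sigma>0 .
\]
This proves (i).

After decreasing $\varepsilon_0$, we have $\partial_\kappa N>0$ at fixed $t$. So for small $t$ each level set of $N$ is a regular curve $\kappa=\kappa(t)$ with $\kappa(t)\to0$ as $t\to0$. This gives the last assertion.

(ii) As $(t,\kappa)\to0$, we have $r^2V\to1$ and $D/\sigma^2\to n\theta_+^{n-1}$ uniformly, where $\theta$ now denotes the Lane--Emden solution. The supports of $D$ stay bounded in $\sigma$. By \eqref{ker}, after the unitary dilation $r=r_0\sigma$, the operators $TT^*$ converge in the Hilbert--Schmidt norm. For the limit operator, \eqref{Sig} takes the form
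\[
\Sigma_0(Z)=\int_0^\infty\big(Z'^2-n\theta_+^{n-1}Z^2\big)\sigma^2d\sigma .
\]
It suffices to show that the second eigenvalue of the limit operator is less than $1$.

The function $J=\theta+\frac{n-1}2\sigma\theta'$ solves $J''+2J'/\sigma+n\theta_+^{n-1}J=0$. It is negative on $[\sigma_1,\infty)$, and $J(\infty)=\theta(\infty)<0$. On $(0,\sigma_1)$, the Pohozaev identity
\[
\Big(\sigma^3\theta'^2+\sigma^2\theta\theta'+\frac{2\sigma^3\theta^{n+1}}{n+1}\Big)'=\frac{5-n}{n+1}\sigma^2\theta^{n+1}>0
\]
gives
\[
\Big(-\frac{\sigma\theta'}{\theta}\Big)'=\frac{\sigma\theta'^2+\theta\theta'+\sigma\theta^{n+1}}{\theta^2}>0 .
\]
Thus $J$ has exactly one zero $\sigma_0$, and this zero is simple.

Suppose that two eigenvalues are at least $1$. A combination of the eigenfunctions gives $Z\neq0$ with $\Sigma_0(Z)\leq0$ and $Z(\sigma_0)=0$. This function is $C^1$ on $(0,\infty)$, and $Z^2\leq C/\sigma$ by the Cauchy--Schwarz inequality. Integrate the identity
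\[
\big(Z'^2-n\theta_+^{n-1}Z^2\big)\sigma^2=\sigma^2\Big(Z'-\frac{J'}{J}Z\Big)^2+\Big(\frac{\sigma^2J'Z^2}{J}\Big)'
\]
over $(0,\sigma_0)$ and $(\sigma_0,\infty)$. All boundary terms vanish, so $Z$ is a multiple of $J$ on each interval. The two multiples agree because $Z$ is $C^1$. Since $Z(\infty)=0\neq J(\infty)$, we get $Z=0$, a contradiction.
\end{proof}

\subsection{Large redshift}
The next lemma is needed only to show that the binding energy of a polytrope does turn. It rests on the well-known approach to the singular solution with $p=\rho/3$; compare \cite{HLR,HL}, and see \cite{BS} for Lyapunov functions of the kind used below.

\begin{lemma}\label{ultra}
If $\Psi(\eta)=\eta_+^k$ with $0<k<3/2$, then $\nu(1,\kappa)<0$ for all large $\kappa$.
\end{lemma}

\begin{proof}
For $\alpha=1$ and $y>0$,
\begin{align*}
G&=4\pi e^{4y}\int_{e^{-y}}^1(1-a)^ka^2(a^2-e^{-2y})^{1/2}da,\\
P&=\frac{4\pi}3e^{4y}\int_{e^{-y}}^1(1-a)^k(a^2-e^{-2y})^{3/2}da .
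\end{align*}
So there is $g>0$ such that $e^{-4y}(G,\partial_yG,P,\partial_yP)\to(g,4g,g/3,4g/3)$ as $y\to\infty$.

Put $r=e^{-2\kappa}\sigma$, $m=e^{-2\kappa}\hat m$ and $y=\kappa+\hat y$. As $\kappa\to\infty$, the system \eqref{tov} tends to the same system with $\hat\rho=3\hat p=ge^{4\hat y}$ and $\hat y(0)=0$. For the limit system, let $X=\hat m/\sigma$ and $Y=4\pi\sigma^2\hat\rho$. With a dot denoting $\sigma\partial_\sigma$,
\[
\dot X=Y-X,\qquad \dot Y=Y\Big(2-\frac{4(X+Y/3)}{1-2X}\Big).
\]
Let $X_*=3/14$, and let $F$ be a primitive of $\frac{32}{3}(X-X_*)/(1-2X)$. A direct computation gives
\[
\sigma\partial_\sigma\big(Y-X_*\log Y+F(X)\big)=-\frac{28(X-X_*)^2+4(Y-X)^2}{3(1-2X)} .
\]
Since $X>0$, the forward orbit stays in a compact subset of $\{X<1/2,\ Y>0\}$. Hence the limit solution is global, and $(X,Y)\to(X_*,X_*)$ as $\sigma\to\infty$. In particular,
\[
e^{-2\lambda}\to\frac47,\qquad -\sigma\hat y'\to\frac12 .
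\]
The rescaled polytropes converge to this solution locally uniformly.

By the definitions of $V$ and $D$,
\[
\Sigma(Z)=\frac1{E_0}\int_0^\infty e^{y-\lambda}\Big(\frac{r^2e^{-2\lambda}}{2r\mu'+1}Z'^2-4\pi r^2\partial_yG\,Z^2\Big)dr .
\]
Take $Z(r)=Z_0(e^{2\kappa}r/\Lambda)$ with $Z_0\in C_c^\infty((0,\infty))$. Let first $\kappa\to\infty$ and then $\Lambda\to\infty$. Up to positive factors, $\Sigma(Z)$ converges to
\[
\int_0^\infty\sigma^{-1/2}\big(\sigma^2Z_0'^2-3Z_0^2\big)d\sigma=\int_\R\Big(\phi'^2-\frac{47}{16}\phi^2\Big),\qquad Z_0(\sigma)=\sigma^{-1/4}\phi(\log\sigma).
\]
This is negative if $\phi$ varies slowly.

Fix such a $\phi$ and three large values of $\Lambda$ which give disjoint supports. For large $\kappa$, the form $\Sigma$ is negative definite on the span of the three functions. By \eqref{Sig}, $T^*T$ has three eigenvalues greater than $1$. Since $\mathcal K$ has codimension two, $\nu<0$.
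\end{proof}

\section{Variational characterization}

Fix $(\alpha,\kappa)\in\mathcal U$. The critical points of $A$ at prescribed values of $\ell_1$ and $\ell_E$ form the space
\[
\mathcal X=\{u\in\mathcal L\mid A(u,u_1)=0\ \text{ for all }u_1\in\mathcal K\}.
\]
Since $\mathcal H^\perp\subset\mathcal K$, we have $\mathcal X\subset\mathcal H$. We first identify this space.

\begin{proposition}\label{plane}
The space $\mathcal X$ is two-dimensional, with basis $\partial_\alpha f,\partial_\kappa f$. Moreover,
\begin{equation}\label{mult}
A(\delta f,\cdot)=E_0\frac{\delta\alpha}{\alpha}\,\ell_1+\Big(\frac{\delta E_0}{E_0}-\frac{\delta\alpha}{\alpha}\Big)\ell_E .
\end{equation}
\end{proposition}

\begin{proof}
A function $u$ belongs to $\mathcal X$ if and only if $A(u,\cdot)=\Lambda_1\ell_1+\Lambda_2\ell_E$ for some, necessarily unique, numbers $\Lambda_1,\Lambda_2$. By \eqref{Arep}--\eqref{MN}, this means
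\begin{equation}\label{EL}
u=W(\Lambda_1+Ez),\qquad e^{\mu+\lambda}z=\int_r^\infty Vm_u+\Lambda_1Y_1+\Lambda_2 .
\end{equation}

Let $u=\delta f$. By \eqref{tang}, the first equation in \eqref{EL} holds with $\Lambda_1=E_0\delta\alpha/\alpha$. Then \eqref{mom} gives
\[
p_u=\Lambda_1e^{-\mu}\mathsf n+(\rho+p)z .
\]
Since $z'=-\mu_u'$, it follows from \eqref{linmet} and \eqref{sum} that
\[
(e^{\mu+\lambda}z)'=-Vm_u-4\pi\Lambda_1re^{3\lambda}\mathsf n=-Vm_u+\Lambda_1Y_1'\qquad(r>0).
\]
Outside the cluster $y=\log E_0-\frac12\log(1-2M/r)$, so $z(\infty)=\delta E_0/E_0-\delta\alpha/\alpha$. Integrating from infinity gives the second equation in \eqref{EL}, and \eqref{mult} follows.

Now let $u\in\mathcal X$ be arbitrary. Since $|m_u|\leq Cr^{3/2}$, the function $Vm_u$ is integrable, and $z$ in \eqref{EL} is continuous at $r=0$. We claim that the linear map $u\mapsto(\Lambda_1,z(0))$ is injective. If both numbers vanish, then $Z=e^{\mu+\lambda}z$ satisfies
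\[
Z(0)=0,\qquad |Z'(r)|=V(r)\Big|\int_0^rDZ\Big|\leq Cr\sup_{[0,r]}|Z| .
\]
Gronwall's inequality gives $Z=0$, and so $u=0$.

For $u=\delta f$ we have $(\Lambda_1,z(0))=(E_0\delta\alpha/\alpha,\ \delta\kappa-\delta\alpha/\alpha)$. These pairs fill $\R^2$, which completes the proof.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{sep}
For every $(\alpha,\kappa)\in\mathcal U$, we have $\mathcal X\cap\mathcal T=\{0\}$.
\end{proposition}

\begin{proof}
We use the coordinates
\[
b=\alpha e^{-\kappa},\qquad c=\alpha-b
\]
on $\mathcal U$. At the center $f=\Psi(c-b(\vv-1))$, so $\max f=\Psi(c)$. Denote the central density and pressure by $\rho_c$ and $p_c$. For $\eta>0$ consider the distribution functions
\[
\mathsf d_j(\eta)=\iint_{f>\Psi(\eta)}e^\lambda L^j\,dxdv,\qquad j=0,1 .
\]

\emph{Step 1. A formula for $\mathsf d_j$.} We have $\mathsf d_j(\eta)=0$ for $\eta\geq c$. For $\eta<\alpha$, put
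\[
h=\frac{c-\eta}{b},\qquad \tau_h=1-(1+h)^{-2},\qquad \tau(r)=1-e^{2(y(r)-\kappa)},\qquad a=j+\frac32 .
\]
The inequality $f>\Psi(\eta)$ is equivalent to $\vv<(1+h)e^{y-\kappa}$, that is, to $|v|^2<(1+h)^2(\tau_h-\tau)$. Integration in $v$ gives
\begin{equation}\label{dj}
\mathsf d_j(\eta)=C_j(1+h)^{2a}\int_0^\infty e^\lambda\big(\tau_h-\tau(r)\big)_+^a\,r^{2a-1}dr
\end{equation}
with a numerical constant $C_j>0$. In particular, $\mathsf d_j$ is $C^1$ in $(\eta,b,c)$.

\emph{Step 2. Expansion at the top level.} Set
\[
K=\frac{4\pi}{3}(\rho_c+3p_c),\qquad \vartheta=\frac{\rho_c}{\rho_c+3p_c}.
\]
By \eqref{tov}, the function $\tau$ is increasing, and
\[
\tau=Kr^2+O(r^4),\qquad e^\lambda=1+\frac{4\pi}{3}\rho_cr^2+O(r^4).
\]
Thus near the center $r^2$ and $e^\lambda$ are smooth functions of $(\tau,b,c)$. There is a smooth function $q(b,c)$ such that
\[
r^2=K^{-1}\tau\big(1+q\tau+O(\tau^2)\big),\qquad e^\lambda=1+\vartheta\tau+O(\tau^2).
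\]
We shall not need the value of $q$. It follows that
\[
e^\lambda r^{2a-1}dr=\tfrac12K^{-a}\tau^{a-1}F_a(\tau)\,d\tau,\qquad F_a(\tau)=1+\big(\vartheta+(a+1)q\big)\tau+O(\tau^2),
\]
where $F_a$ is smooth in $(\tau,b,c)$. For small $h>0$, formula \eqref{dj} becomes
\[
\mathsf d_j(\eta)=\tfrac12C_jK^{-a}\big((1+h)\tau_h\big)^{2a}\int_0^1\sigma^{a-1}(1-\sigma)^aF_a(\tau_h\sigma)\,d\sigma .
\]
The mean of $\sigma$ with respect to the weight $\sigma^{a-1}(1-\sigma)^a$ is $a/(2a+1)$. Also $(1+h)\tau_h=2h-h^2+O(h^3)$. Taking the root of order $2a$, we obtain
\begin{equation}\label{exp}
\mathsf d_j(\eta)^{\frac1{2j+3}}=C_j'\,\frac{c-\eta}{b\sqrt K}\Big(1+\frac{q_j}{b}(c-\eta)+(c-\eta)^2R_j(c-\eta,b,c)\Big).
\end{equation}
Here $C_j'>0$ is a numerical constant, $R_j$ is smooth up to $c-\eta=0$, and
\[
q_j=\frac{\vartheta+(a+1)q}{2a+1}-\frac12 .
\]
Explicitly,
\[
q_0=\frac\vartheta4+\frac{5q}8-\frac12,\qquad q_1=\frac\vartheta6+\frac{7q}{12}-\frac12 .
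\]
The unknown $q$ cancels in the combination
\begin{equation}\label{comb}
14q_0-15q_1=\vartheta+\frac12=\frac{2\pi(\rho_c+p_c)}{K}.
\end{equation}

\emph{Step 3. Two invariants.} By Proposition \ref{plane}, an element of $\mathcal X\cap\mathcal T$ has the form $\delta f$. Let $\phi\in C_c^\infty((0,\infty))$. Choose a smooth function $C_\phi$, vanishing near zero, such that $C_\phi(\Psi(\eta))=\int_0^\eta\phi$. By Fubini's theorem and \eqref{dcas},
\[
\int_0^\infty\phi(\eta)\,\delta\mathsf d_j(\eta)\,d\eta=\delta\iint e^\lambda L^jC_\phi(f)\,dxdv=0 .
\]
Hence $\delta\mathsf d_j(\eta)=0$ for all $\eta>0$.

Apply $\delta$ to \eqref{exp} at fixed $\eta<c$ and let $\eta\uparrow c$. This gives $\delta c=0$. The coefficients of $c-\eta$ and $(c-\eta)^2$ then give
\[
\delta(b^2K)=0,\qquad \delta(q_0/b)=\delta(q_1/b)=0 .
\]
By \eqref{comb}, the product of $b^2K$ and $(14q_0-15q_1)/b$ equals $2\pi b(\rho_c+p_c)$. Therefore
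\begin{equation}\label{inv}
\delta c=0,\qquad \delta\big(b(\rho_c+p_c)\big)=0 .
\end{equation}

\emph{Step 4. Conclusion.} With $\gamma=\vv=1+\sigma/b$, we have
\[
b(\rho_c+p_c)=\frac{4\pi}{3}\int_0^c\Psi(c-\sigma)\,(4\gamma^2-1)\sqrt{\gamma^2-1}\,d\sigma .
\]
At fixed $c$, the derivative of the right-hand side in $b$ is strictly negative. So \eqref{inv} implies $\delta b=\delta c=0$, that is, $\delta f=0$.
\end{proof}

\begin{remark}
The same computation shows that $\mathsf d_0$ and $\mathsf d_1$ determine $c$ and $b$. Thus distinct members of the family $f_{\alpha,\kappa}$ lie in distinct rearrangement classes. This is the counterpart of the determination of the amplitudes in \cite[Section 3]{WZ}.
\end{remark}

We end this section with the sign of $\nu$ for small redshift. Let $\bar\nu\leq\nu$ be defined as in \eqref{nu}, with $\ker\ell_E$ in place of $\mathcal K$. As in Lemma \ref{cont}, it is continuous and attained.

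\begin{lemma}\label{start}
If $\kappa$ and $\alpha\kappa$ are small enough, then $\nu>0$. If in addition $k<3/2$, then $\bar\nu>0$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in\mathcal X$ satisfies $A(\xi)<0$. Let $u\neq0$ satisfy $A(\xi,u)=0$. Then $u$ and $\xi$ are linearly independent, and Lemma \ref{newt}(ii) forces $A(u)>0$. This applies to every nonzero $u\in\mathcal K$, so $\nu>0$. If $\xi$ is a multiple of $\partial_\kappa f$, then by \eqref{mult} it applies to every nonzero $u\in\ker\ell_E$, so $\bar\nu>0$.

It remains to find $\xi$. Take $\xi=\delta f$ with $\delta\kappa=\kappa$, and write $\delta N=\beta N$. For bounded $\beta$, Lemma \ref{newt}(i) gives, as $(\alpha\kappa,\kappa)\to0$,
\begin{gather*}
\frac{\delta\alpha}\alpha=\frac{3/2-k-2\beta}{k}+o(1),\qquad \frac{\delta E_0}{E_0}=-\kappa\big(B_1+o(1)\big),\\
\delta M=N\big(\beta+o(1)\big),\qquad E_0\delta N-\delta M=N\kappa\big(B_0+(B_0-B_1)\beta+o(1)\big).
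\end{gather*}
Here $B_0$ and $B_1$ denote the positive values at $(0,0)$. By \eqref{mult} and \eqref{MN},
\[
\frac{A(\xi)}{N\kappa}=\frac{3/2-k-2\beta}{k}\big(B_0+(B_0-B_1)\beta\big)-B_1\beta+o(1).
\]
If $k>3/2$, take $\beta=0$. If $k=3/2$, take a small fixed $\beta>0$. If $k<3/2$, take $\delta\alpha=0$, so that $\beta\to(3/2-k)/2>0$. In each case the limit is negative.
\end{proof}

\section{Compactness and turning points}

We shall repeatedly use the following observation. If $\nu\geq0$, then any $u\in\mathcal K$ with $A(u)\leq0$ minimizes $A$ on $\mathcal K$. Hence
\begin{equation}\label{null}
\nu\geq0\quad\Longrightarrow\quad\{u\in\mathcal K\mid A(u)\leq0\}=\mathcal X\cap\mathcal K .
\end{equation}

\begin{proposition}\label{compact}
If $\nu(\alpha_0,\kappa_0)\geq0$, then $f_{\alpha,\kappa}$ is linearly stable for all $(\alpha,\kappa)$ in a neighborhood of $(\alpha_0,\kappa_0)$.
\end{proposition}

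\begin{proof}
Suppose not. Then there are $(\alpha_i,\kappa_i)\to(\alpha_0,\kappa_0)$ and $u_i\in\mathcal T_i$ with $\|u_i\|=1$ and $A_i(u_i)\leq1/i$. Here an index indicates the steady state to which an object belongs.

After passing to a subsequence, $u_i\rightharpoonup u$ in $\mathcal L$. By Lemma \ref{cont}, $T_iu_i\to T_0u$ strongly, and $\ell_{\chi,0}(u)=0$ for every $\chi$. Therefore
\[
\|T_0u\|\geq1\geq\|u\| .
\]
Replace $u$ by its projection onto $\mathcal H_0$, which preserves these properties. Then $u\neq0$, $u\in\mathcal T_0\subset\mathcal K_0$ and $A_0(u)\leq0$. By \eqref{null}, $u\in\mathcal X_0$. This contradicts Proposition \ref{sep}.
\end{proof}

\begin{proposition}\label{turn}
Let $(f_s)$ be a sequence with fixed particle number. There are an open set $O\subset(0,s_*)$ containing $\{s\mid\nu(s)\geq0\}$ and a continuous function $\Theta:O\to\R\setminus\{0\}$ such that
\[
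\frac{d\mathcal B}{ds}=\Theta(s)\,\nu(s)\qquad(s\in O).
\]
\end{proposition}

\begin{proof}
Let $\xi(s)=\partial_sf_s$. By \eqref{tang}, it is continuous with values in $\mathcal L$. Since $\nabla N\neq0$, Proposition \ref{plane} and \eqref{MN} give
\begin{equation}\label{line}
\xi\neq0,\qquad \mathcal X\cap\ker\ell_1=\R\xi,\qquad \ell_E(\xi)=\frac{dM}{ds}=-N\frac{d\mathcal B}{ds}.
\end{equation}
If $d\mathcal B/ds=0$, then $\xi\in\mathcal X\cap\mathcal K$, so $A(\xi)=0$ and $\nu\leq0$. On the open set $\{\nu>0\}$ we may therefore take $\Theta=\nu^{-1}d\mathcal B/ds$.

Now let $\nu(s_0)=0$. By Lemma \ref{cont}, \eqref{null} and \eqref{line}, the null space of $A$ on $\mathcal K$ at $s_0$ is $\R\xi(s_0)$. So the largest eigenvalue $1-\nu$ of $\Pi T^*T\Pi$ is simple at $s_0$. It stays simple near $s_0$ and has a continuous unit eigenvector $\zeta(s)\in\mathcal K$. Thus
\[
A(\zeta,u)=\nu\langle\zeta,u\rangle\qquad(u\in\mathcal K),
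\]
and $\langle\zeta,\xi\rangle\neq0$ near $s_0$.

Let $e(s)$ be the unique vector in $\mathcal K^\perp$ with $\ell_1(e)=0$ and $\ell_E(e)=1$. It is continuous in $s$, and $\xi-\ell_E(\xi)e\in\mathcal K$. Since $\xi\in\mathcal X$,
\begin{equation}\label{tp}
0=A(\xi,\zeta)=-N\frac{d\mathcal B}{ds}A(e,\zeta)+\nu\langle\zeta,\xi\rangle .
\end{equation}

We claim that $A(e,\zeta)\neq0$ at $s_0$. Otherwise the functional $A(e,\cdot)$ annihilates the null space of $A$ on $\mathcal K$. By the Fredholm alternative, there is $u\in\mathcal K$ such that $A(e+u,\cdot)=0$ on $\mathcal K$. Then \eqref{line} gives $e+u\in\R\xi(s_0)\subset\mathcal K$. This is impossible, because $\ell_E(e+u)=1$.

By \eqref{tp}, near $s_0$ we may take
\[
\Theta=\frac{\langle\zeta,\xi\rangle}{N\,A(e,\zeta)} .
\]
This expression does not depend on the sign of $\zeta$, and it equals $\nu^{-1}d\mathcal B/ds$ wherever $\nu\neq0$. Hence the local definitions agree on overlaps.
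\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{start}, $\nu(s)>0$ for small $s$. Set
\[
s_1=\sup\{s<s_*\mid \nu\geq0\text{ on }(0,s]\}>0 .
\]
The set $O$ of Proposition \ref{turn} contains an interval $I$, where $I=(0,s_*)$ if $s_1=s_*$, and $I=(0,s_1+\varepsilon)$ for some $\varepsilon>0$ if $s_1<s_*$. The function $\Theta$ has constant sign on $I$.

By Lemma \ref{newt}(i), $\mathcal B(s)>0$ for small $s$ and $\mathcal B(s)\to0$ as $s\to0$. So $d\mathcal B/ds>0$ at some arbitrarily small values of $s$, and therefore $\Theta>0$ on $I$. Thus $d\mathcal B/ds$ and $\nu$ have the same sign on $I$. In particular, $s_b=s_1$.

By Proposition \ref{compact}, $f_s$ is linearly stable for $s<s_b$. If $s_b<s_*$, then $\nu(s_b)=0$, and the same proposition gives linear stability in a neighborhood of $s_b$. Decreasing $\varepsilon$ if necessary, we obtain (ii).
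\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\Psi(\eta)=\eta_+^k$, uniqueness for \eqref{tov} gives
\[
f_{\alpha,\kappa}(x,v)=\alpha^kf_{1,\kappa}(\alpha^{k/2}x,v).
\]
This scaling multiplies $M$ and $N$ by $\alpha^{-k/2}$. Applied to perturbations, it multiplies $\|u\|^2$ and $A(u)$ by the same factor, and it preserves $\mathcal T$, $\mathcal K$ and $\ker\ell_E$. So $\mathcal B$, $\nu$, $\bar\nu$ and linear stability do not depend on $\alpha$.

By Lemma \ref{newt}, $\kappa_*>0$. Consider the curve
\[
\alpha(\kappa)=N(f_{1,\kappa})^{2/k},\qquad 0<\kappa<\kappa_* .
\]
Along it $N=1$ and $\partial_\alpha N\neq0$. Lemma \ref{newt}(i) gives $N(f_{1,\kappa})=O(\kappa^{3/4-k/2})$, so $\alpha(\kappa)\kappa=O(\kappa^{3/(2k)})\to0$. The curve is therefore a sequence with fixed particle number. Theorem \ref{thm2} gives $\kappa_b>0$, (i) and (ii).

To prove (iii), let $k<3/2$ and $\alpha=1$. Then $\kappa_*=\infty$, as recalled in Section 1. Since $\nu\geq0$ on $(0,\kappa_b)$, Lemma \ref{ultra} shows that $\kappa_b<\infty$.

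Suppose that $\bar\nu=0$ at some $\kappa$, and let $u$ be a minimizer. Then $A(u,\cdot)$ is a multiple of $\ell_E$. By Proposition \ref{plane}, $u$ is a multiple of $\partial_\kappa f$, and hence $\partial_\kappa M=0$. Conversely, $\partial_\kappa M=0$ implies $\bar\nu\leq0$ by \eqref{mult}. Now $\bar\nu$ is positive for small $\kappa$ by Lemma \ref{start}, and negative for large $\kappa$ by Lemma \ref{ultra}. So its first zero is the first critical point $\kappa_M$ of $M$.

Thus $\nu\geq\bar\nu>0$ on $(0,\kappa_M)$ and $\nu(\kappa_M)\geq0$. Suppose that $\nu(\kappa_M)=0$. A minimizer for $\nu$ is then a minimizer for $\bar\nu$, so $\partial_\kappa f\in\mathcal K$. Since $\partial_\alpha f\in\mathcal X$, formula \eqref{mult} yields
\[
0=A(\partial_\kappa f,\partial_\alpha f)=\frac{\partial_\kappa E_0}{E_0}\,\partial_\alpha M=-\frac{kM}{2E_0}\,\partial_\kappa E_0 .
\]
Hence $\partial_\kappa M=\partial_\kappa E_0=0$, and so $\partial_\kappa y=\partial_\kappa m=0$ for $r>R$. Uniqueness for the linearization of \eqref{tov} gives $\partial_\kappa y=0$ for all $r>0$. This contradicts $\partial_\kappa y(0)=1$.

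Therefore $\nu>0$ on $(0,\kappa_M]$. By the proof of Theorem \ref{thm2}, $\kappa_b$ is the supremum of those $\kappa$ for which $\nu\geq0$ on $(0,\kappa]$. It follows that $\kappa_b>\kappa_M$.
\end{proof}

\begin{remark}\label{jac}
By \eqref{null} and Proposition \ref{plane}, $\nu$ can vanish only where the Jacobian $\partial(M,N)/\partial(\alpha,\kappa)$ vanishes. Consider any continuous path in $\mathcal U$ which starts in the region of Lemma \ref{start}, for instance the King family with $\alpha=1$. Proposition \ref{compact} shows that its members are linearly stable up to the first zero of this Jacobian and on an interval beyond it.
\end{remark}

\end{document}
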